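\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, enumerate, tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\si{\sigma}
\def\ph{\varphi}

\title{A short proof that cyclic quadrilateral reptiles are trapezoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A reptile is a polygon that can be cut into two or more congruent pieces, each
similar to the whole. M. Laczkovich proved that the only reptiles among cyclic
quadrilaterals are trapezoids. This was the last step in showing that convex
reptiles are triangles or trapezoids. We give a short, self-contained proof of
his theorem.
\end{abstract}

\insert\footins{\footnotesize{MSC code: 52C20, 52A10}}
\insert\footins{\footnotesize{Key words: reptiles, cyclic quadrilaterals,
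tilings of a quadrant}}

\section{Introduction and main results}

We call a polygon a {\it reptile} if, for some $n\ge 2$, it is the union of $n$
nonoverlapping polygons which are congruent to each other and similar to it.
Triangles and parallelograms are the obvious examples. We count parallelograms
among the trapezoids.

The question of which polygons are reptiles goes back to C. D. Langford
\cite{L}. G. Valette and T. Zamfirescu \cite{VZ} answered it for convex polygons
and $n=4$. By the work of U. Betke and I. Osburg, a convex reptile has at most
four sides (see \cite[Satz 2.23]{O} and the references in \cite{La}). Osburg
also showed that a quadrilateral reptile other than a trapezoid has to be cyclic
\cite[Satz 2.9 and Folgerung 3.2]{O}. The cyclic case was settled by
M. Laczkovich \cite{La}, and the purpose of this note is to simplify his proof.

\begin{theorem}[Laczkovich]\label{t1}
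Every cyclic quadrilateral which is a reptile is a trapezoid.
\end{theorem}

Together with the results just quoted, this has the following consequence.

\begin{cor}[\cite{La}]
A reptile which is convex or has four sides is a triangle or a trapezoid.
\end{cor}

For progress on the question of which trapezoids are reptiles, see J. Heo
\cite{H}.

The proof is organized as follows. In Section 2 we show that a counterexample
to Theorem \ref{t1} has two opposite right angles. In Section 3 we show that one
of these lies between equal sides, so that four copies of the quadrilateral form
a square. In Section 4 we prove that every tiling of a quadrant with such copies
is a grid of these squares, and this leads to a contradiction.

This plan is that of \cite{La}, the only earlier proof we know. From the same
paper come the notation, the notion of a barrier, the arithmetic argument of
Lemma \ref{l3} (compare \cite{SWW}), and versions of Lemmas \ref{l1}, \ref{l4},
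\ref{l5} and \ref{l7}. We prove all of these here. The simplification has two
sources.

First, we examine both inner sides of the tile in the smallest corner at the
same time, and distinguish cases by a single inequality between side lengths.
This replaces the nested case analysis of \cite[Section 2]{La}.

The main saving is in the quadrant. In \cite{La} the squares on a diagonal of
the grid are completed one after another. Each square then has to be analysed
when only one of its two given sides is known to continue beyond it. We instead
pass along the diagonal twice, in opposite directions, and prove only that these
sides continue. After that, one short lemma completes all the squares. This
removes Lemma 4.7 of \cite{La}, most of the proof of its Lemma 5.2, and the
separate treatment of the shapes given there by $b=1/2$ and $a=2-2b$.

\medskip
We now fix the notation. Throughout, $Q=ABCD$ is a cyclic quadrilateral which is
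not a trapezoid. Its angles at $A,B,C,D$ are $\al,\be,\ga,\de$, and its sides
$AB$, $BC$, $CD$, $DA$ have lengths $a,b,c,d$. We choose the labels so that
$\al$ is a smallest angle and $a\ge d$. We have $\al+\ga=\be+\de=\pi$. If $\al$
were equal to $\be$ or $\de$, then $Q$ would be a trapezoid. Hence
$$\al<\be<\ga,\qquad \al<\de<\ga,\qquad \al<\pi/2 .$$
Note that $\al$ lies between the sides $a,d$, and $\ga$ between the sides $b,c$.

\begin{lemma}\label{l1}
We have $b<d$ and $c<a$. If $c\ge d$, then $\be<2\al$.
\end{lemma}

\begin{proof}
Let $\ph_a,\ph_b,\ph_c,\ph_d$ be the inscribed angles subtended by the sides.
The sides are proportional to the sines of these angles, and any two of the
angles add up to less than $\pi$. So the angles are ordered in the same way as
the sides. Now $\al=\ph_b+\ph_c$, $\be=\ph_c+\ph_d$ and $\de=\ph_a+\ph_b$. Thus
$\al<\be$ gives $b<d$, and $\al<\de$ gives $c<a$. If $c\ge d$, then
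$\be\le 2\ph_c<2\al$.
\end{proof}

Suppose that a convex polygon or a quadrant is tiled with congruent copies of
$Q$. Each tile inherits the labels of $Q$, and we always list its vertices in
the order of the angles $\al,\be,\ga,\de$. Let $U$ be the union of the
boundaries of the tiles. An angle smaller than $\pi$ between two segments of $U$
is filled by angles of tiles. {\it Such an angle is therefore at least $\al$,
and if it is smaller than $2\al$, then a single tile fills it.}

For a segment $XY\subset U$, let $e(XY)\in[0,\infty]$ be the greatest length by
which $XY$ can be prolonged beyond $Y$ within $U$. We say that $XY$
{\it extends} if $e(XY)>0$. The order of the letters matters here.

The tiles that border on a segment $XY\subset U$ from a given side form a
{\it row}. Their sides on the line $XY$ are their {\it bases}, and a point where
two consecutive bases meet is a {\it joint}. If the last base reaches beyond
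$Y$, then the row {\it overhangs} $Y$. Since $\pi-\ga=\al$, we have the
following rule.
\begin{enumerate}
\item[(J)] {\it If a tile has angle $\ga$ at a joint, then its neighbour has
angle $\al$ there, and so the neighbour's base is $a$ or $d$.}
\end{enumerate}
Suppose that segments of $U$ leave both $X$ and $Y$ towards the side of the row.
Then we call $XY$ a {\it barrier}, and its {\it angles} are those that these
segments form with $XY$. The row of a barrier overhangs neither end, so its
bases partition $XY$. When $XY$ lies on a side of a tile under discussion, we
mean the row outside that tile.

\section{Reduction to quadrilaterals with two right angles}

\begin{theorem}\label{t2}
If $Q$ is a reptile, then $\be=\de=\pi/2$, $\al\ne\pi/3$ and $c\ge d$.
\end{theorem}

Let $Q$ be a reptile with $n$ pieces. Iterating the dissection $2j$ times, we
obtain a tiling of $Q'=kQ$ with congruent copies of $Q$, where $k=n^j$. We take
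the integer $k\ge2$ so large that the distance from each vertex of $Q'$ to the
two sides not containing it exceeds three times the diameter of $Q$. The theorem
follows from the next two lemmas.

\begin{lemma}\label{l2}
If $Q$ is a reptile, then $\be=\de=\pi/2$. If moreover $c<d$, then $\al=\pi/3$.
\end{lemma}

\begin{proof}
The angle $\al$ of $Q'$ is filled by one tile $ABCD$. Outside this tile, $BC$
meets the boundary of $Q'$ at the angle $\de$, and $DC$ meets it at the angle
$\be$. Let $T$ and $T'$ be the last tiles of the rows along $BC$ and $DC$,
respectively. They are distinct by convexity. Let $\theta$ and $\theta'$ be the
angles they occupy at $C$, the value being $\pi$ in case of an overhang. Then
\begin{equation}\label{e1}
\theta+\theta'\le 2\pi-\ga=\pi+\al .
\end{equation}
So if one of the rows overhangs $C$, then the other one ends at $C$ with the
angle $\al$, and hence with a base $a$ or $d$.

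\medskip\noindent
{\bf Case I:} $c<d$. Now neither $BC$ nor $DC$ can contain a base $a$ or $d$.
So there is no overhang, and every tile of the two rows has angle $\ga$ at one
end of its base. This end is not a joint by (J), and it is not $B$ or $D$ since
$\ga>\be,\de$. Hence each row is a single tile with angle $\ga$ at $C$. The
angle left over at $C$ is $2\pi-3\ga=3\al-\pi<\al$, so it is zero. Thus
$\al=\pi/3$, and $\be,\de<\ga=2\al$.

Suppose $\be\ne\de$. The tile $T$ fills the angle $\de$ at $B$, so its base is
its side $c$. Thus $b=c$. Then $a>d$, since otherwise $Q$ would be symmetric
about $AC$. Now consider the angle $\be$ of $Q'$. It is filled by one tile
$A_1B_1C_1D_1$, with $B_1$ in the corner. By (J), the next tile on the boundary
has angle $\al$ at $C_1$. It has a side of length at least $d>c$ along $C_1D_1$,
so $C_1D_1$ extends. Therefore $D_1A_1$ is a barrier of length $d$ with angle
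$\be$ at $D_1$. Its first base is $a$ or $b$, and $a$ is too long. But $b<d$,
and by (J) a base $b$ is followed by a base $a$ or $d$, for which there is no
room. Hence $\be=\de$.

\medskip\noindent
{\bf Case II:} $c\ge d$. By Lemma \ref{l1}, $a>c\ge d>b$ and $\be<2\al$. As $BC$
cannot contain a base $a$ or $d$, the row along $DC$ does not overhang $C$. In
particular, it has no base $a$.

Suppose $\be\ne\de$, and follow this row from $D$. A tile that starts with the
angle $\be$ has base $b$ and ends with $\ga$. The next tile, if any, starts with
$\al$, has base $d$ and ends with $\de$. The one after it starts with
$\pi-\de=\be$ again, and so on. Thus $\theta'\ge\de>\al$, and by \eqref{e1} the
row along $BC$ does not overhang $C$. Since $b$ is the unique shortest side,
this row consists of $T$ alone, with base $b$. As $\ga>\de$, the tile $T$ has
angle $\be$ at $B$ and $\ga$ at $C$. Now \eqref{e1} gives
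$\de\le\theta'\le 2\al$. The angle left over at $B$ is therefore
$\de-\be<\al$. So it is zero, a contradiction.
\end{proof}

\begin{lemma}\label{l3}
If $\be=\de=\pi/2$ and $\al=\pi/3$, then $Q$ is not a reptile.
\end{lemma}

\begin{proof}
The right angles give $c=a\sin\al-b\cos\al$ and $b=d\sin\al-c\cos\al$, that is,
$$a=(b+2c)/\sqrt3,\qquad d=(2b+c)/\sqrt3 .$$
Suppose that $Q$ is a reptile. By (J), a row without bases $a$ and $d$ has at
most two tiles. So each side of $Q'$ contains a base $a$ or $d$. Adding up the
bases on the side of length $kb$, we get
$$kb=qb+rc+(xb+yc)/\sqrt3$$
with integers $q,r\ge0$ and $x,y>0$. With $m=k-q$ this reads
$(m\sqrt3-x)b=(y+r\sqrt3)c$. Hence $m\sqrt3>x>0$, and
$$\frac bc=\frac{(y+r\sqrt3)(x+m\sqrt3)}{3m^2-x^2}=u+v\sqrt3$$
with positive rationals $u,v$. In the same way, the side of length $kc$ gives
$c/b=u'+v'\sqrt3$ with positive rationals $u',v'$. The product of these two
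numbers is irrational, although it equals $1$.
\end{proof}

\section{Ruling out the case $c>d$}

From now on we assume that $\be=\de=\pi/2$, $\al\ne\pi/3$ and $c\ge d$. By Lemma
\ref{l1},
$$a>c\ge d>b,\qquad \pi/4<\al<\pi/2 .$$
Lemmas \ref{l4} and \ref{l5} below hold in any tiling of a convex polygon or a
quadrant.

An angle $\al$, $\pi/2$ or $\ga$ can only be filled by a single tile. Indeed,
the first two are smaller than $2\al$, while $\ga\ne2\al$ and
$\ga<3\pi/4<\al+\pi/2<3\al$. So the angles at a joint are either $\pi/2,\pi/2$
or $\al,\ga$. In the second case we call the two tiles a {\it pair}. One base of
a pair is $a$ or $d$, and the other is $b$ or $c$. Thus the {\it length} of a
pair, meaning the sum of its bases, is at least $b+d$.

\begin{lemma}\label{l4}
Let $XY$ be a barrier with angle $\pi/2$ at $X$ and angle
$\theta\in\{\pi/2,\al,\ga\}$ at $Y$. If $\theta=\pi/2$, then its row consists of
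pairs. Otherwise it consists of zero or more pairs followed by one tile, whose
base is $a$ or $d$ if $\theta=\al$, and $b$ or $c$ if $\theta=\ga$.
\end{lemma}

\begin{proof}
Each side of $Q$ has a right angle at exactly one end, so the two kinds of
joints alternate.
\end{proof}

\begin{lemma}\label{l5}
Let $T=ABCD$ be a tile.
\begin{enumerate}[{\rm (i)}]
\item If two tiles border on a segment $XY$ from opposite sides, and both have
angle $\ga$ at $Y$, then $XY$ extends.
\item If $AB$ extends, then $BC$ extends.
\item If $DC$ extends, then $CB$ extends.
\item If $T$ has base $d$ in a pair whose other base is $b$, then $DC$ does not
extend.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The angle left over at $Y$ is $2\al$. This is not an angle of $Q$, so it is
filled by two angles $\al$. Their common side prolongs $XY$.

(ii) The row along $BC$ starts with a right angle at $B$. Either its first base
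is longer than $b$, or its first tile has angle $\ga$ at $C$ and (i) applies.

(iii) The row along $CB$ starts with the angle $\al$ at $C$, so its first base
has length at least $d>b$.

(iv) The joint of the pair is $A$. The side $c$ of the other tile lies along
$AB$, and ends with a right angle at an inner point $E$ of $AB$. If $DC$
extends, then so does $CB$, and $EB$ is a barrier with two right angles. Lemma
\ref{l4} gives $a-c\ge b+d$, contrary to the triangle inequality.
\end{proof}

\begin{lemma}\label{l6}
If $c>d$, then $Q$ is not a reptile.
\end{lemma}

\begin{proof}
Suppose it is, and let $ABCD$ be the tile filling the angle $\al$ of $Q'$. Since
$AB$ extends, so does $BC$. Thus $DC$ is a barrier with angles $\pi/2$ and
$\al$. As $a>c>d$, its row begins with a pair, by Lemma \ref{l4}. The bases of
this pair are shorter than $c$, so they are $b$ and $d$ in some order.

Let $A_1B_1C_1D_1$ be the first tile of the row. If its base is $d$, then
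$D_1C_1$ lies on the boundary of $Q'$ and extends, contrary to Lemma
\ref{l5}(iv). If its base is $b$, then $B_1A_1$ lies on the boundary and
extends. The side $C_1D_1$ also extends, since it lies along the side $a$ of the
second tile. So $D_1A_1$ is a barrier of length $d$ with angles $\pi/2$ and
$\ga$. It is too short to contain a pair, and $d\ne b,c$. This contradicts Lemma
\ref{l4}.
\end{proof}

\section{Ruling out the case $c=d$}

We may now assume that $c=d=1$. Put $s=a+b$. Then $a^2+b^2=2$, and hence
$$b<1<a<s<2 .$$
Cut the square $[0,s]^2$ along the segment from $(0,b)$ to $(s,a)$ and the
segment from $(a,0)$ to $(b,s)$. The cuts are perpendicular, have length $2$ and
bisect each other, so the four pieces are congruent to $Q$ (Figure \ref{f1},
left). We call a square of side $s$ {\it standard} in a tiling if it consists of
four tiles arranged in this pattern or in its mirror image.

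\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.45]
\draw (0,0) rectangle (9,9);
\draw (0,2.5)--(9,6.5);
\draw (6.5,0)--(2.5,9);
\node[below] at (0,0) {$O=B$};
\node[below] at (6.5,0) {$A$};
\node[below] at (9,0) {$X$};
\node[right] at (9,6.5) {$W$};
\node[above] at (9,9) {$Z$};
\node[above] at (2.5,9) {$V$};
\node[above] at (0,9) {$Y$};
\node[left] at (0,2.5) {$C$};
\node at (4.95,5.45) {$D$};
\node at (3,0.5) {$a$};
\node at (0.5,1.3) {$b$};
\node at (2.5,2.9) {$1$};
\node at (4.9,2.1) {$1$};
\end{tikzpicture}
\qquad
\begin{tikzpicture}[scale=0.42]
\draw (7,0)--(0,0)--(0,-1)--(4,-4)--cycle;
\draw (0,0)--(5,0)--(0.8,5.6)--(0,5)--cycle;
\draw (5,0)--(6,0)--(6,7)--(2,4)--cycle;
\draw (6,0)--(7,0)--(10,4)--(6,7)--cycle;
\node[below right] at (7,0) {$A$};
\node[left] at (0,0.2) {$B$};
\node[left] at (0,-1.2) {$C$};
\node[below] at (4,-4) {$D$};
\node[left] at (0,5) {$F$};
\node at (1.5,1.8) {$S$};
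\end{tikzpicture}
\caption{A standard square, and the configuration in Lemma \ref{l7}.}
\label{f1}
\end{figure}

\begin{theorem}\label{t3}
In every tiling of the quadrant $x,y\ge0$ with congruent copies of $Q$, all the
squares $\si_{i,j}=[is,(i+1)s]\times[js,(j+1)s]$ $(i,j=0,1,\ldots)$ are
standard.
\end{theorem}

We first deduce Theorem \ref{t1}. By Theorem \ref{t2} and Lemma \ref{l6}, it
remains to show that the present $Q$ is not a reptile. Suppose it is. Enlarge
the above dissection of $[0,s]^2$ by the factor $k$, and tile each of the four
copies of $Q'$ with copies of $Q$. Translates of the resulting square give a
tiling of the quadrant. In this tiling, $U$ contains the segment from $(0,kb)$
to $(ks,ka)$, whose slope is $\mu=(a-b)/s\in(0,1)$.

The cuts of standard squares have slopes $\pm\mu$ and $\pm1/\mu$, and a cut of
slope $\mu$ starts on the left side of its square at height $b$ above the
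bottom. By Theorem \ref{t3}, our segment must therefore meet both of the lines
$x=0$ and $x=s$ at heights congruent to $b$ modulo $s$. But these two heights
differ by $a-b$, and $0<a-b<s$. This is a contradiction.

For the proof of Theorem \ref{t3} we need two lemmas.

\begin{lemma}\label{l7}
Let $ABCD$ be a tile such that $DA$ extends. Then $e(CB)\in\{0,1\}$, and $DC$
does not extend.
\end{lemma}

\begin{proof}
If $CB$ does not extend, then we are done by Lemma \ref{l5}(iii). Otherwise $BA$
is a barrier of length $a$ with angles $\pi/2$ and $\ga$. Pairs have length
$1+b$, $a+b$, $2$ or $1+a$, and we have $1<a<2$. So by Lemma \ref{l4} the row
consists of one pair with bases $b$ and $d$, followed by a tile with base $b$.
In particular, $a=1+2b$.

Let $S$ be the tile with base $d$. Its side $c$ is perpendicular to $BA$, and by
Lemma \ref{l5}(iv) it cannot be prolonged in $U$ away from $BA$. If $S$ were the
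middle tile, then this side would lie along the side $a$ of the last tile. Hence
$S$ is the first tile. Its side $c$ is a segment $BF$ prolonging $CB$, and $CF$
does not extend (Figure \ref{f1}, right). Thus $e(CB)=1$.

Suppose that $DC$ extends. Then the row along $CF$, on the side opposite to $S$,
starts with the angle $\al$ at $C$, and its bases add up to $1+b<a$. So it is a
pair with bases $d,b$, or a tile with base $d$ followed by a tile with base $b$
across a right-angled joint. Since the first tile has its angle $\al$ at $C$,
the joint is right-angled, and the second tile has angle $\ga$ at $F$. The tile
$S$ also has angle $\ga$ at $F$. By Lemma \ref{l5}(i), $CF$ extends, a
contradiction.
\end{proof}

Let $\si$ be one of the squares $\si_{i,j}$, let $O$ be its lower left vertex,
and suppose that its two sides $OX$ and $OY$ lie in $U$. We call $OX$ {\it open}
if $e(OX)\notin\{0,1\}$. We call it {\it paired} if the row along it, on the
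side of $\si$, is one pair whose bases are $a,b$ and partition $OX$. The same
terms apply to $OY$.

\begin{lemma}\label{l8}
If one of $OX$ and $OY$ is open, then the other is paired. If both are open,
then $\si$ is standard.
\end{lemma}

\begin{proof}
One tile $ABCD$ fills the right angle $XOY$. If $O=D$, then both $DA$ and $DC$
extend, as $s>1$. This contradicts Lemma \ref{l7}, so $O=B$. The statement is
symmetric in $X$ and $Y$, so we may assume that $A\in OX$ and $C\in OY$. Choose
coordinates with $O=(0,0)$, $X=(s,0)$ and $Y=(0,s)$, and put $W=(s,a)$,
$V=(b,s)$ and $Z=(s,s)$, as in Figure \ref{f1}. Then $D$ is the midpoint of both
$CW$ and $AV$. We prove two statements.

\medskip\noindent
(1) {\it If $OY$ is not paired, then $OX$ is paired and not open.}

The angle $YCD$ equals $\al$. The tile filling it has its side $a$ along the
line $CD$, for otherwise $OY$ would be paired. So $CD$ extends, and $DA$ is a
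barrier of length $1$ with angles $\pi/2$ and $\ga$. By Lemma \ref{l4} its row
is the single tile $WXAD$. Thus $OX$ is paired.

Consider the row along $CW$ on the side of $Y$. Its first base is $a<2$, and
ends with a right angle. Either the second base has length at least $1$, or it
is $b$. In the latter case, as $a+b<2$, rule (J) gives a third base of length at
least $1$. Since $a+1>2$, the row overhangs $W$ in both cases. So $DW$ extends,
and Lemma \ref{l7}, applied to the tile $WXAD$, gives $e(OX)=e(AX)\in\{0,1\}$.

\medskip\noindent
(2) {\it If $OY$ is paired and extends, then $\si$ is standard.}

Now $CYVD$ is a tile, and $YV$ extends by Lemma \ref{l5}(ii). So $AV$ is a
barrier of length $2$ on the side of $X$, with angle $\ga$ at $A$ and $\al$ at
$V$. Its first base has length $b$ or $1$, its last base has length $1$ or $a$,
and any tiles in between form pairs. There is no room for such a pair, since
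$b+(1+b)+1>2$. As $1+b<a+b<2<1+a$, both bases have length $1$. So the two tiles
are $WXAD$ and $VZWD$, and $\si$ is standard.

\medskip
If $OX$ is open, then $OY$ is paired by (1). If $OY$ is open as well, then $\si$
is standard by (2). Finally, if $OY$ is open, then either (1) or (2) applies,
and in both cases $OX$ is paired.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $n\ge0$, and suppose that $\si_{i,j}$ is standard whenever $i+j<n$. Put
$\si_j=\si_{n-j,j}$ for $0\le j\le n$. The bottom and left sides of these
squares lie in $U$, since each of them lies on an axis or is a side of a
standard square.

We claim that all their bottom sides are open. This is clear for $\si_0$, whose
bottom side lies on the $x$ axis. Suppose it holds for $\si_j$, where $j<n$. By
Lemma \ref{l8}, the left side of $\si_j$ is paired. The upper tile of this pair
has its angle $\be$ at the upper left vertex of $\si_j$, which is the lower
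right vertex of $\si_{j+1}$. So a side $a$ or $b$ of this tile prolongs the
bottom side of $\si_{j+1}$ to the right. Let $t$ be the full length by which
that bottom side extends to the right. In the first case $t\ge a>1$. In the
second case either $t=b$, or the tile has angle $\ga$ at a joint of the row
below the prolongation, and then $t\ge b+1$ by (J). So $t\notin\{0,1\}$ in every
case, and the claim follows by induction on $j$.

Exchanging the two axes, we see in the same way that the left sides of all the
squares $\si_j$ are open. By Lemma \ref{l8}, all these squares are standard.
Induction on $n$ now proves Theorem \ref{t3}, and with it Theorem \ref{t1}.
\end{proof}

\end{document}
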